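\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\AC}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathrm A}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ec}{\mathfrak e_{\mathfrak c}}
\newcommand{\U}{\mathfrak U}
\newcommand{\su}{\subseteq}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the Ciesielski--Miller theorem on almost continuous sums.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a class $\F$ of real functions, let $\A(\F)$ be the least size of a family $F\su\R^\R$ that cannot be moved into $\F$ by adding one function to all its members. Ciesielski and Miller proved that this number is the same for the almost continuous functions and for the Darboux functions, that it equals a combinatorial cardinal $\ec$, and that its cofinality exceeds $\cc$. They also proved that it can be any regular cardinal between $\cc^+$ and $2^\cc$, and that it can be $2^\cc$ even when $2^\cc$ is singular.

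We give a short, self-contained proof of all these statements, working throughout with functions that differ at every point. The equalities follow from one gluing lemma. The consistency results, including singular values below $2^\cc$, follow from one partial order, whose conditions are countable sets ordered by reverse inclusion. No forcing axiom or iteration theorem is used.
\end{abstract}

\section{Preliminaries.}

We make no distinction between a function and its graph. Thus $f$ and $g$ \emph{meet} if they agree at some point, and they are \emph{disjoint} otherwise. We write $\cc=|\R|$, and $\pr(K)$ for the projection of $K\su\R^2$ to the first axis. All intervals are non-degenerate.

Three subclasses of $\R^\R$ will concern us. The class $\AC$ of \emph{almost continuous} functions \cite{St} consists of those $f$ such that each open subset of $\R^2$ containing $f$ contains a continuous function from $\R$ to $\R$. The class $\D$ of \emph{Darboux} functions consists of those with the intermediate value property. Its subclass $\D(\cc)$ consists of the functions that take every real value $\cc$ times on every interval. Put
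\begin{align*}
\A(\F)&=\min\{|F|: F\su\R^\R,\ \forall g\in\R^\R\ \exists f\in F\ \ f+g\notin\F\},\\
\ec&=\min\{|F|: F\su\R^\R,\ \forall g\in\R^\R\ \exists f\in F\ \ |f\cap g|<\cc\}.
\end{align*}

Natkaniec \cite{Na} showed that $\cc<\A(\AC)\le2^\cc$ and asked for more information about this cardinal. The answer of Ciesielski and Miller \cite{CM} has two parts.
\begin{itemize}
\item[(I)] $\A(\AC)=\A(\D)=\A(\D(\cc))=\ec$, and $\cf(\ec)>\cc$.
\item[(II)] Suppose that $\cf(\lambda)>\omega_1$, and that either $\kappa=\lambda$ or $\kappa$ is regular with $\omega_2\le\kappa\le\lambda$. Then it is consistent that the Continuum Hypothesis (CH) holds, $2^\cc=\lambda$, and $\A(\AC)=\kappa$.
\end{itemize}
Their proof of (I) is a chain of four equalities, which passes through a further class of functions and its analogues on $\cc$ disjoint copies of the irrationals. Their proof of (II) uses two forcing axioms, a model for each, and Baumgartner's iteration theorem.

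Later work gives a second route to (II). Matet and Shelah \cite[Prop.~4.2, Thm.~4.6]{MS} showed that under CH the cardinal $\ec$ is the dominating number $\mathfrak d_{\omega_1}$. Cummings and Shelah \cite[Thm.~2]{CS} found the possible values of that number, using a nonlinear iteration in the manner of Hechler \cite{He}. Together these results also give the singular values $\kappa<\lambda$, which were left open in \cite{CM}. So what we offer is a simpler proof, and not a new consistency result.

The simplification comes from replacing $|f\cap g|<\cc$ by $f\cap g=\emptyset$ at the outset. The resulting cardinal is the unequality number, studied for regular cardinals in \cite[Sec.~4]{MS}. In (I), the difference of two disjoint functions omits $0$, so a change at two points makes it non-Darboux. In (II), a promise to avoid a function binds at every point, no matter when it was made, so the forcing order can be plain reverse inclusion. Both bounds on $\ec$ are then read off by density, with no comparison to $\mathfrak d_{\omega_1}$.

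From real analysis we need only the next lemma. Part (a) goes back to Stallings \cite{St}, and part (b) is the blocking set criterion of Kellum (see \cite{KG,Ke} and \cite[Thm.~1.2]{Na}). We include the proofs.

\begin{lemma}\label{block}
{\rm(a)} $\AC\su\D$.

{\rm(b)} If $f\in\R^\R$ intersects every closed $K\su\R^2$ for which $\pr(K)$ contains an interval, then $f\in\AC$.
\end{lemma}

\begin{proof}
(a) Let $f\notin\D$. Replacing $f$ by $-f$ if necessary, we find $a<b$ and $y\notin f([a,b])$ with $f(a)<y<f(b)$. The closed set
\[
(\{a\}\times[y,\infty))\cup([a,b]\times\{y\})\cup(\{b\}\times(-\infty,y])
\]
misses $f$ and intersects every continuous function. So $f\notin\AC$.

(b) Let $U\supseteq f$ be open. Then $\pr(\R^2\setminus U)$ contains no interval, so the set $E=\{x:\{x\}\times\R\su U\}$ is dense. Each $x\in\R$ lies in an open interval $I$ with $I\times\{f(x)\}\su U$. Using Lebesgue numbers of this cover on compact intervals, choose points $x_n\in E$ $(n\in\mathbb Z)$, increasing from $-\infty$ to $\infty$, and reals $y_n$ with $[x_n,x_{n+1}]\times\{y_n\}\su U$. The vertical segment from $(x_n,y_{n-1})$ to $(x_n,y_n)$ is a compact subset of $U$. Hence, for a small positive $\varepsilon_n<x_{n+1}-x_n$, the polygonal line through
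\[
(x_n,y_{n-1}),\quad(x_n+\varepsilon_n,y_n),\quad(x_{n+1},y_n)
\]
lies in $U$. The union of these lines is a continuous function on $\R$.
\end{proof}

Section 2 proves (I). In Section 3 we state a theorem covering both cases of (II) and define the partial order for it. Section 4 completes its proof.

\section{$\A(\AC)=\A(\D)=\ec$ and the bound on cofinality.}

Call $F\su\R^\R$ \emph{avoiding} if every $g\in\R^\R$ is disjoint from some member of $F$. Let $\U$ be the least size of an avoiding family. The whole of $\R^\R$ is avoiding and a single function is not, so $1<\U\le2^\cc$. Clearly $\U$ is unchanged if the domain or the range is replaced by another set of size $\cc$.

The gluing argument below is the usual one for (b); it is credited to Landver in \cite[Prop.~4.3]{MS}. For regular $\cc$, part (c) is \cite[Prop.~4.2]{MS}. We do not assume regularity.

\begin{lemma}\label{glue}
{\rm(a)} If $F\su\R^\R$ and $|F|<\U$, then some $g\in\R^\R$ agrees with each $f\in F$ at $\cc$ points of every interval.

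{\rm(b)} $\cf(\U)>\cc$.

{\rm(c)} $\U=\ec$.
\end{lemma}

\begin{proof}
Choose pairwise disjoint sets $X_J\su J$ of size $\cc$, one for each interval $J$. (List the intervals in order type $\cc$, each $\cc$ times, and pick a new point at every step.) Suppose that for each $J$ we are given a family $F_J\su\R^\R$ of size less than $\U$. By the definition of $\U$, some $g_J\colon X_J\to\R$ meets every member of $F_J$. Let $g\in\R^\R$ extend all the $g_J$.

Taking every $F_J$ to be $F$ gives (a), because an interval has $\cc$ subintervals. In general, $g$ shows that a union of $\cc$ families of size less than $\U$ is not avoiding. Applied to singletons this gives $\U>\cc$, and then it gives (b). Finally, $\ec\le\U$ is trivial, and $\U\le\ec$ follows from (a).
\end{proof}

The next proof reuses two devices from \cite[Sec.~2]{CM}: altering a function to destroy the Darboux property, and choosing selectors of closed sets.

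\begin{theorem}\label{zfc}
If $\AC\cap\D(\cc)\su\F\su\D$, then $\A(\F)=\U=\ec$. In particular,
\[
\A(\AC)=\A(\D)=\A(\D(\cc))=\ec\le2^\cc,
\]
and this cardinal has cofinality greater than $\cc$.
\end{theorem}

\begin{proof}
By Lemmas \ref{block}(a) and \ref{glue}, it suffices to prove $\A(\F)=\U$.

Let $F$ be an avoiding family of size $\U$. Let $H$ consist of all functions that agree outside $\{0,1\}$ with $-f$ for some $f\in F$. Then $|H|\le\U\cdot\cc=\U$. Given $g\in\R^\R$, take $f\in F$ disjoint from $g$. Change $-f$ at $0$ and $1$ to get $h\in H$ with $(h+g)(0)=-1$ and $(h+g)(1)=1$. Since $h+g$ has no zero, it is not Darboux. Hence $\A(\F)\le\U$.

Now let $F\su\R^\R$ with $|F|<\U$. For each closed $K\su\R^2$ choose $h_K\in\R^\R$ such that $(x,h_K(x))\in K$ whenever $x\in\pr(K)$. There are at most $\cc\cdot|F|<\U$ functions $h_K-f$ with $f\in F$. Apply Lemma \ref{glue}(a) to them to get $g$. For each $f\in F$ and each $K$, the function $f+g$ agrees with $h_K$ at $\cc$ points of every interval. Lemma \ref{block}(b) gives $f+g\in\AC$, and the sets $K=\R\times\{y\}$ give $f+g\in\D(\cc)$. Hence $\A(\F)\ge\U$.
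\end{proof}

\section{A partial order that fixes the value of $\A(\AC)$.}

\begin{theorem}\label{con}
Assume GCH, and let $\kappa\le\lambda$ be cardinals of cofinality greater than $\omega_1$. Then there is a generic extension, with the same cardinals and cofinalities, in which CH holds, $2^\cc=\lambda$, and $\A(\AC)=\kappa$.
\end{theorem}

For regular $\kappa$ this gives \cite[Thm.~3.1]{CM}, and for $\kappa=\lambda$ it gives \cite[Thm.~3.2]{CM}. By Theorem \ref{zfc} and K\"onig's theorem, no other pair $(\kappa,\lambda)$ is possible under CH.

Besides the basic theory of forcing, we use three textbook facts; see Kunen \cite[Ch.~II \S1, Ch.~VII \S6]{Ku}.
\begin{itemize}
\item[(F1)] Under CH, every $\omega_2$-sequence of countable sets has a subsequence of length $\omega_2$ in which any two terms have the same intersection.
\item[(F2)] A countably closed $\omega_2$-cc forcing adds no reals and preserves cardinals and cofinalities. Each set $S$ of ordinals in the extension is contained in a ground model set of size at most $|S|+\omega_1$.
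\item[(F3)] Under GCH, if $\cf(\lambda)>\omega_1$, then the forcing with countable partial functions from $\lambda$ to $2$ is countably closed and $\omega_2$-cc, and it makes $2^{\omega_1}=\lambda$.
\end{itemize}

First we order the coordinates. By GCH, $\kappa^{\omega_1}=\kappa$. List the subsets of $\kappa$ of size at most $\omega_1$ as $\langle x_\alpha:\alpha<\kappa\rangle$, each appearing $\kappa$ times. Let $\prec$ be the transitive closure of the relation $\{(\beta,\alpha):\beta\in x_\alpha\cap\alpha\}$. Then $\beta\prec\alpha$ implies $\beta<\alpha$, and each $\alpha$ has at most $\omega_1$ predecessors under $\prec$. Every listed set is bounded in $\kappa$ and is listed again above its bound. Therefore
\begin{equation}\tag{$*$}
\text{if $x\su\kappa$ and $|x|\le\omega_1$, there is $\alpha<\kappa$ with $\beta\prec\alpha$ for all $\beta\in x$.}
\end{equation}
Now force as in (F3), and call the resulting model $M$. It satisfies CH and $2^{\omega_1}=\lambda$. By (F2) it still satisfies $(*)$. For the rest of this section we work in $M$.

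The partial order $\PP$ will add functions $f_\alpha\colon\omega_1\to\omega_1$ for $\alpha<\kappa$. Its conditions are built from formal \emph{statements} of two kinds:
\begin{center}
\begin{tabular}{lll}
\emph{values} & ``$f_\alpha(\xi)=\eta$'', & where $\xi,\eta<\omega_1$;\\
\emph{promises} & ``$f_\alpha\cap\tau=\emptyset$'', & where $\tau$ is an $\alpha$-code.
\end{tabular}
\end{center}
We call $\alpha$ the \emph{index} of the statement. The promises are adapted from the side conditions in \cite[Sec.~3]{CM}. The use of partially ordered coordinates, and the proof of the chain condition, follow \cite{He,CS}.

Let $\PP_\alpha$ be the set of conditions all of whose indices are $\prec\alpha$. An \emph{$\alpha$-code} is a sequence $\tau=\langle\tau_\xi:\xi<\omega_1\rangle$ in which each $\tau_\xi$ maps a maximal antichain of $\PP_\alpha$ into $\omega_1$. A \emph{condition} is a countable set $p$ of statements such that, for every value ``$f_\alpha(\xi)=\eta$'' in $p$,
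\begin{itemize}
\item[(C1)] $p$ contains no other value for $f_\alpha(\xi)$, and
\item[(C2)] for every promise ``$f_\alpha\cap\tau=\emptyset$'' in $p$ there is $r\in\dom(\tau_\xi)$ with $r\su p$ and $\tau_\xi(r)\ne\eta$.
\end{itemize}
Conditions are ordered by $q\le p$ iff $q\supseteq p$, and $\PP$ is the set of all conditions. This is a legitimate recursion on $\alpha$, since $\PP_\alpha$, and hence the set of $\alpha$-codes, depends only on statements of index less than $\alpha$.

Write $p|\alpha$ for the set of statements in $p$ with index $\prec\alpha$. We have two rules, for restrictions and for unions.
\begin{itemize}
\item[(R)] If $p\in\PP$, then $p|\alpha\in\PP_\alpha$.
\item[(U)] A union of countably many conditions is a condition, provided that whenever a value and another statement of the union have the same index, one of the given conditions contains both.
\end{itemize}
Rule (R) holds because a witness $r$ for (C2) at an index $\beta\prec\alpha$ belongs to $\PP_\beta\su\PP_\alpha$. Rule (U) holds because (C1) and (C2) concern only such pairs of statements, and a witness for (C2) remains a witness in any larger set.

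\begin{lemma}\label{cc}
$\PP$ is countably closed and $\omega_2$-cc.
\end{lemma}

\begin{proof}
By (U), the union of conditions $p_0\su p_1\su\cdots$ is a condition.

Given $\omega_2$ conditions, we may assume by (F1) that the sets of indices of any two of them intersect in the same countable set $R$. There are at most $\omega_1$ values with index in $R$, and so, by CH, at most $\omega_1$ countable sets of such values. Hence two of the conditions contain the same values with index in $R$. By (U) their union is a condition.
\end{proof}

\begin{lemma}\label{decide}
Let $\alpha<\kappa$.

{\rm(a)} Given $p\in\PP$ and countably many maximal antichains of $\PP_\alpha$, there is a condition $q\supseteq p$ which includes a member of each antichain, and such that all statements in $q\setminus p$ have index $\prec\alpha$.

{\rm(b)} A subset of $\PP_\alpha$ is a maximal antichain of $\PP_\alpha$ if and only if it is a maximal antichain of $\PP$.
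\end{lemma}

\begin{proof}
(a) Extend $p|\alpha$ inside $\PP_\alpha$ once for each antichain, and take the union. This gives $p'\in\PP_\alpha$ which includes $p|\alpha$ and a member of each antichain. Put $q=p\cup p'$. The statements of $q$ with index $\prec\alpha$ all lie in $p'$, and the others all lie in $p$. So $q$ is a condition by (U).

(b) By (R), two members of $\PP_\alpha$ are compatible in $\PP$ exactly when they are compatible in $\PP_\alpha$. So the two notions of antichain agree, and maximality in $\PP$ implies maximality in $\PP_\alpha$. The converse follows from (a).
\end{proof}

\section{Consistency of $\A(\AC)=\kappa$.}

Let $G$ be $\PP$-generic over $M$. By Lemma \ref{cc} and (F2), the model $M[G]$ satisfies CH and has the same cardinals and cofinalities as $M$. If $\tau$ is a code and $\xi<\omega_1$, then by Lemma \ref{decide}(b) exactly one $r\in\dom(\tau_\xi)$ belongs to $G$. Put $\tau^G(\xi)=\tau_\xi(r)$ for this $r$.

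\begin{lemma}\label{codes}
Every $g\colon\omega_1\to\omega_1$ in $M[G]$ equals $\tau^G$ for some code $\tau$. Moreover, $2^{\omega_1}=\lambda$ in $M[G]$.
\end{lemma}

\begin{proof}
Take a name $\dot g$ for $g$ which is forced to be a function from $\omega_1$ to $\omega_1$. In $M$, choose for each $\xi$ a maximal antichain of conditions deciding $\dot g(\xi)$, and let $\tau_\xi$ send each of them to the ordinal it decides. By Lemma \ref{cc}, at most $\omega_1$ indices occur in these antichains. By $(*)$ the antichains all lie in one $\PP_\alpha$. So $\tau$ is an $\alpha$-code by Lemma \ref{decide}(b), and $\tau^G=g$.

In $M$ we have $\lambda^{\omega_1}=\lambda$. By induction on $\alpha$, there are at most $\lambda$ many $\alpha$-codes. Indeed, the inductive hypothesis gives $|\PP_\alpha|\le\lambda^\omega=\lambda$, and an $\alpha$-code is determined by $\omega_1$ triples $(\xi,r,\tau_\xi(r))$. Thus $2^{\omega_1}\le\kappa\cdot\lambda=\lambda$ in $M[G]$. The reverse inequality is inherited from $M$.
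\end{proof}

\begin{proof}[Proof of Theorem \ref{con}]
By Theorem \ref{zfc}, it remains to show that $\U=\kappa$ in $M[G]$. Since CH holds, we may compute $\U$ with functions from $\omega_1$ to $\omega_1$. Define $f_\alpha(\xi)=\eta$ if this statement belongs to $\bigcup G$. By (C1), each $f_\alpha$ is a partial function. We make three density arguments.

\medskip
\emph{Each $f_\alpha$ is total.} Suppose that $p$ has no value for $f_\alpha(\xi)$. Apply Lemma \ref{decide}(a) to get $q\supseteq p$, with no new statement of index $\alpha$, which includes some $r_\tau\in\dom(\tau_\xi)$ for each promise ``$f_\alpha\cap\tau=\emptyset$'' in $p$. Choose $\eta<\omega_1$ different from the countably many ordinals $\tau_\xi(r_\tau)$. Adding ``$f_\alpha(\xi)=\eta$'' to $q$ gives a condition.

\medskip
\emph{$\U\le\kappa$.} We show that every $g\colon\omega_1\to\omega_1$ is disjoint from some $f_\alpha$. Write $g=\tau^G$, where $\tau$ is a $\beta$-code. Given $p\in\PP$, use $(*)$ to find $\alpha$ such that $\beta$ and all indices of $p$ are $\prec\alpha$. By Lemma \ref{decide}(b), $\tau$ is also an $\alpha$-code. As $p$ has no statement of index $\alpha$, adding ``$f_\alpha\cap\tau=\emptyset$'' to $p$ gives a condition.

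By density, this promise lies in $\bigcup G$ for some $\alpha$. For each $\xi$, some member of $G$ contains both the promise and the value of $f_\alpha(\xi)$. The witness $r$ given by (C2) is then in $G$, and so $g(\xi)=\tau_\xi(r)\ne f_\alpha(\xi)$.

\medskip
\emph{$\U\ge\kappa$.} Let $F\in M[G]$ be a family of fewer than $\kappa$ functions from $\omega_1$ to $\omega_1$. By Lemma \ref{codes} and (F2), there is $S\su\kappa$ in $M$, with $|S|<\kappa$, such that each member of $F$ has an $\alpha$-code for some $\alpha\in S$. The members of $S$ have at most $|S|\cdot\omega_1<\kappa$ predecessors under $\prec$ in all. In $M$, choose distinct $\gamma_\xi<\kappa$ $(\xi<\omega_1)$, none of which is such a predecessor. We claim that the function
\[
g(\xi)=f_{\gamma_\xi}(0)
\]
meets every member of $F$. (This is the familiar way in which countable supports add Cohen subsets of $\omega_1$.)

Let $\tau$ be an $\alpha$-code with $\alpha\in S$, and let $p\in\PP$. Since $p$ is countable, some $\gamma_\xi$ is not an index of $p$. Use Lemma \ref{decide}(a) to extend $p$ to a condition $q$ that includes some $r\in\dom(\tau_\xi)$. As $\gamma_\xi\not\prec\alpha$, the condition $q$ still has no statement of index $\gamma_\xi$. Adding ``$f_{\gamma_\xi}(0)=\tau_\xi(r)$'' to $q$ therefore gives a condition, and this condition forces $g(\xi)=\tau^G(\xi)$. By density, $g$ meets $\tau^G$. So $F$ is not avoiding.
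\end{proof}

\end{document}
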